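\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\Sb}{\mathbb S}
\newcommand{\G}{\Gamma}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Freg}{\mathcal F_{\mathrm{reg}}}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Per}{\operatorname{Perimeter}}
\newcommand{\dd}{\mathrm d}

\title[Entropy of boundary maps and Buffon's needle]{Measure-theoretic entropy of boundary maps and Buffon's needle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Fc$ be the $(8g-4)$-sided fundamental polygon of a closed hyperbolic surface of genus $g\ge2$. Abrams, Katok, and Ugarcovici showed that the Bowen--Series boundary map has entropy $\pi\Area(\Fc)/\Per(\Fc)$ with respect to its smooth invariant measure. We give a short proof: each iteration of the map crosses one line of the tessellation, so the entropy is the mean distance between crossings, which Buffon's needle argument computes. No natural extension, cross-section, or Markov partition is used. We also give elementary proofs of the resulting maximum and flexibility statements.
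\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $S=\G\backslash\D$ be a closed orientable hyperbolic surface of genus $g\ge2$. Here $\D$ is the unit disk with the metric $2|\dd z|/(1-|z|^2)$, distance function $d$, and boundary circle $\Sb$. We follow the notation of~\cite{AKU}.

The group $\G$ has a convex fundamental polygon $\Fc$ with $8g-4$ sides, numbered counterclockwise modulo $8g-4$, in which side $i$ is carried by some $T_i\in\G$ to side
\[
\sigma(i)=\begin{cases}4g-i&\text{for odd }i,\\ 2-i&\text{for even }i.\end{cases}
\]
Paired sides have the same length, and the angles at the initial vertices of sides $i$ and $\sigma(i)+1$ are supplementary (see~\cite[Appendix~A]{AF}). We call the polygons $\gamma\Fc$, $\gamma\in\G$, \emph{tiles}, and the complete geodesics containing their sides \emph{walls}. The condition on the angles gives the \emph{extension condition}: no wall enters the interior of a tile. The wall through side $i$ runs from $P_i\in\Sb$ to $Q_{i+1}\in\Sb$, and these endpoints occur counterclockwise as $P_1,Q_1,P_2,Q_2,\dots$.

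The \emph{Bowen--Series boundary map} $f=f_{\bar P}:\Sb\to\Sb$ equals $T_i$ on the arc $[P_i,P_{i+1})$. Its \emph{smooth invariant measure} $\mu$ is the ergodic invariant probability measure equivalent to Lebesgue measure \cite[Theorem~1.2]{BS}. Our main purpose is a new proof of the following formula.

\begin{thm}[{\cite[Theorem~1]{AKU}}]\label{thm formula}
For every such polygon $\Fc$,
\begin{equation}\label{formula}
h_\mu(f)=\pi\cdot\frac{\Area(\Fc)}{\Per(\Fc)}=\frac{\pi^2(4g-4)}{\Per(\Fc)}.
\end{equation}
\end{thm}

As in~\cite{AKU}, we regard the Teichm\"uller space $\Tc(S)$ as the set of marked convex $(8g-4)$-gons satisfying the above conditions on sides and angles, up to isometry. It contains the regular right-angled polygon $\Freg$. We also reprove the description of the range of the entropy on this space.

\begin{thm}[{\cite[Theorem~2]{AKU}}]\label{thm flex}\leavevmode
\begin{enumerate}
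\item[(i)] On $\Tc(S)$, the entropy $h_\mu(f)$ is largest at $\Freg$, where it equals
\[
H(g)=\frac{\pi^2(4g-4)}{(8g-4)\cosh^{-1}\bigl(1+2\cos\frac{\pi}{4g-2}\bigr)}.
\]
\item[(ii)] Every number in $(0,H(g)]$ is the entropy $h_\mu(f)$ for some $\Fc\in\Tc(S)$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm formula} in~\cite{AKU}, which is also the one presented in the survey~\cite{AKUsurvey}, draws on a good deal of earlier theory. It uses Adler and Flatto's planar model of the natural extension of $f$ and their bijection between this model and the set of geodesics meeting $\Fc$ \cite[Theorem~5.1]{AF}. It also uses the realization of the geodesic flow as a special flow over the natural extension, which gives the entropy through Abramov's formula and the known entropy of the flow \cite[Proposition~10.1]{AK}. The proof below needs none of these and never identifies $\mu$. It counts the walls crossed by a long geodesic segment in two ways. Its tools from ergodic theory are Birkhoff's theorem, the invariance of Liouville measure, and Rokhlin's formula for expanding maps.

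Both counts have precedents. The first (Lemma~\ref{lem needle}) is a classical fact of integral geometry~\cite{Santalo}, proved here by Barbier's additivity argument for Buffon's needle~\cite{Barbier}. It takes the place of the lemma of Bonahon~\cite{Bonahon} used in~\cite{AKU}. The closest work to the second (Lemma~\ref{lem orbit}) is that of Series~\cite{Series}, who showed that boundary expansions are shortest words that stay close to cutting sequences, and of Jaerisch and Takahasi~\cite[Section~2]{JT}, who deduced that Lyapunov exponents of $f$ are growth rates of distance along cutting sequences. Those arguments rest on a combinatorial analysis of admissible words. We replace it by the observation, familiar from reflection groups, that a path which crosses walls only toward a fixed point never crosses the same wall twice.

Section~\ref{sec formula} contains the proof of Theorem~\ref{thm formula}, followed by a remark extending it to all generalized boundary maps. Section~\ref{sec flex} derives Theorem~\ref{thm flex} by plane hyperbolic geometry, without Fenchel--Nielsen coordinates.

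\section{Proof of Theorem~\ref{thm formula}}\label{sec formula}

For $a,b\in\D$, let $N(a,b)$ be the number of walls meeting the geodesic segment $[a,b]$. By the extension condition, the walls form a locally finite $\G$-invariant family. Since $S$ is compact, the number of walls meeting a unit ball is therefore bounded by a constant $C$. A wall that meets one side of a triangle meets another, so
\begin{equation}\label{lip}
|N(z,a)-N(z,b)|\le N(a,b)\le C\,(1+d(a,b))\qquad(z,a,b\in\D).
\end{equation}
For a unit tangent vector $v$, let $v(t)$ be the point at time $t$ on its geodesic, and put $N_t(v)=N(v(0),v(t))$. This function descends to the unit tangent bundle $T^1S$. We identify $T^1S$, up to a null set, with the unit vectors based in $\Fc$. The Liouville probability measure $m$, which is invariant under the geodesic flow $\varphi^t$, is then the product of area and angle divided by $2\pi\Area(\Fc)$.

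\begin{lem}[Buffon's needle]\label{lem needle}
For every $t\ge0$,
\[
\int N_t\,\dd m=\frac{t\cdot\Per(\Fc)}{\pi\Area(\Fc)}.
\]
\end{lem}

\begin{proof}
Denote the integral by $E(t)$. Since $N_{s+t}=N_s+N_t\circ\varphi^s$ almost everywhere, $E(t)=kE(t/k)$ for all integers $k\ge1$. So it suffices to prove the formula for a needle of small length $\varepsilon$, with error $O(\varepsilon^2)$.

Base points within $O(\varepsilon)$ of a vertex contribute $O(\varepsilon^2)$. From any other base point in $\Fc$ the needle can meet only the wall through the nearest side. Drop a perpendicular to that side. Let $x$ be the position of its foot, $y$ its length, and $\theta$ its angle with the needle. The area element is $\cosh y\,\dd x\,\dd y$, and the needle meets the wall exactly when $\tanh y\le\tanh\varepsilon\cos\theta$. Hence a side of length $\ell$ contributes
\[
\frac{\ell}{2\pi\Area(\Fc)}\int_{-\pi/2}^{\pi/2}\varepsilon\cos\theta\,\dd\theta+O(\varepsilon^2)
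=\frac{\varepsilon\ell}{\pi\Area(\Fc)}+O(\varepsilon^2).
\]
Summing over the sides gives the claim.
\end{proof}

Call $w\in\Sb$ \emph{generic} if it is not an endpoint of a wall. This excludes a countable $\G$-invariant set.

\begin{lem}\label{lem orbit}
Suppose that $0$ is an interior point of $\Fc$. Let $w$ be generic, and let $v$ be the unit vector at $0$ pointing to $w$. There are numbers $t_n\ge0$ such that, uniformly in $n$ and $w$,
\[
\log|(f^n)'(w)|=t_n+O(1)\qquad\text{and}\qquad N_{t_n}(v)=n+O(1).
\]
\end{lem}

\begin{proof}
Let $H_i$ be the set of points of the closed disk that lie strictly beyond the wall $P_iQ_{i+1}$, as seen from $\Fc$. It is relatively open and meets $\Sb$ in the arc $(P_i,Q_{i+1})$. These arcs cover $\Sb$, so by compactness there is $\delta>0$ such that any $x\in\Sb$ and $z\in\D$ with $|x-z|<\delta$ lie in a common $H_i$.

Write $f^n(w)=\gamma_nw$, where $\gamma_0=\mathrm{Id}$ and $\gamma_{n+1}=T_i\gamma_n$ if $\gamma_nw\in(P_i,P_{i+1})$. Put
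\[
z_n=\gamma_n^{-1}0,\qquad t_n=d(0,z_n).
\]
The tile $T_i^{-1}\Fc$ adjoins $\Fc$ along side $i$. So $P_iQ_{i+1}$ is the only wall separating $0$ from $T_i^{-1}0$, and both $T_i^{-1}0$ and $\gamma_nw$ lie in $H_i$. Applying $\gamma_n^{-1}$, we see that \emph{the step from $z_n$ to $z_{n+1}$ crosses exactly one wall, and ends on the side of that wall containing~$w$.}

Consequently no wall is crossed twice. Thus $N(0,z_n)=n$, and no wall separates $z_n$ from both $0$ and $w$. After applying $\gamma_n$, the latter statement shows that no $H_i$ contains both $\gamma_n0$ and $\gamma_nw$. Therefore
\begin{equation}\label{apart}
\delta\le|\gamma_nw-\gamma_n0|\le2.
\end{equation}

Both estimates now follow from the formula $\gamma_n(z)=e^{i\alpha}(z-z_n)/(1-\overline{z_n}z)$. With $r=|z_n|=\tanh(t_n/2)$, it gives
\[
|\gamma_nw-\gamma_n0|=\frac{1-r^2}{|w-z_n|},\qquad
|\gamma_n'(w)|=\frac{1-r^2}{|w-z_n|^2}=|\gamma_nw-\gamma_n0|^2\cosh^2\frac{t_n}2 .
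\]
By \eqref{apart}, $\log|\gamma_n'(w)|=t_n+O(1)$. Next, $v(t_n)=rw$ and $|rw-z_n|\le|w-z_n|$, so
\[
\sinh\frac{d(v(t_n),z_n)}2=\frac{|rw-z_n|}{1-r^2}\le\frac1{|\gamma_nw-\gamma_n0|}\le\frac1\delta .
\]
By \eqref{lip}, $N_{t_n}(v)=N(0,z_n)+O(1)=n+O(1)$.
\end{proof}

We use \emph{Rokhlin's formula} in its standard one-dimensional form \cite{Rokhlin,Parry,Ledrappier}: if a piecewise $C^2$ circle map $\phi$ with finitely many monotone branches satisfies $\inf|(\phi^k)'|>1$ for some $k$, then every absolutely continuous invariant probability measure $\nu$ has $h_\nu(\phi)=\int\log|\phi'|\,\dd\nu$.

\begin{proof}[Proof of Theorem~\ref{thm formula}]
Put $h=h_\mu(f)$ and fix an interior point $z$ of $\Fc$. A M\"obius change of coordinates affects neither $h$, nor null sets, nor wall counts, so we may take $z=0$.

By Lemma~\ref{lem orbit} and \eqref{lip}, $\log|(f^n)'|\ge n/C-O(1)$ on the dense set of generic points. Hence Rokhlin's formula applies to $f$. Together with Birkhoff's theorem and the first estimate of Lemma~\ref{lem orbit}, it gives $t_n=nh+o(n)$ for Lebesgue almost every $w$. By \eqref{lip} and the second estimate,
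\begin{equation}\label{count}
N_{nh}(v)=N_{t_n}(v)+o(n)=n+o(n)
\end{equation}
for almost every unit vector $v$ based at $z$. As $z$ was arbitrary, \eqref{count} holds $m$-almost everywhere. Since $N_{nh}/n\le C(1+h)$, bounded convergence and Lemma~\ref{lem needle} give
\[
1=\lim_{n\to\infty}\frac1n\int N_{nh}\,\dd m=\frac{h\cdot\Per(\Fc)}{\pi\Area(\Fc)}.
\]
This is the first equality in \eqref{formula}. The second holds because $\Area(\Fc)=\pi(4g-4)$ by the Gauss--Bonnet formula.
\end{proof}

\begin{remark}
Choose any points $A_i\in[P_i,Q_i]$, and let $f_{\bar A}$ equal $T_i$ on $[A_i,A_{i+1})$. In \cite[Theorem~2]{AKUsurvey}, formula \eqref{formula} is given for $f_{\bar A}$ when the parameters are extremal or have the short cycle property. No such restriction is needed.

Indeed, $(A_i,A_{i+1})\subset H_i$, so Lemma~\ref{lem orbit} holds for $f_{\bar A}$ with the same proof, once the $\G$-orbits of the $A_i$ are discarded. In particular, an iterate of $f_{\bar A}$ is expanding, so $f_{\bar A}$ has an absolutely continuous invariant probability measure~\cite{LY}. Let $\nu$ be any such measure. By \eqref{count} and \eqref{lip}, $N_t(v)/t\to1/h$ for almost every $v$ based at $0$. The lemma then gives $\frac1n\log|(f_{\bar A}^n)'|\to h$ almost everywhere. Integrating against $\nu$ and using Rokhlin's formula, we obtain $h_\nu(f_{\bar A})=h$.
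\end{remark}

\section{Proof of Theorem~\ref{thm flex}}\label{sec flex}

By Theorem~\ref{thm formula}, we must show that the perimeters of the polygons in $\Tc(S)$ fill the interval $[\Per(\Freg),\infty)$. The lower bound is the polygonal isoperimetric inequality, due to Bezdek~\cite{Bezdek} in the hyperbolic plane. For completeness we include the usual variational proof.

\begin{thm}\label{thm iso}
A compact convex hyperbolic $n$-gon has perimeter at least that of the regular $n$-gon with the same area.
\end{thm}

\begin{proof}
Consider all convex hulls of $n$ points that have the given area. Area and perimeter depend continuously on the points, and a bound on the perimeter confines the points to a compact set, up to isometry. So there is a hull of least perimeter.

Suppose that one of its vertices has angle $\alpha<\pi$ and lies on sides of lengths $a,b$, whose outer unit normals at that vertex are $\nu_a,\nu_b$. With respect to the position of this vertex,
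\[
\nabla\Per=\cot\tfrac\alpha2\,(\nu_a+\nu_b),\qquad
\nabla\Area=\tanh\tfrac a2\,\nu_a+\tanh\tfrac b2\,\nu_b .
\]
The first formula is the first variation of distance. The second holds because a side of length $a$, pivoting about its far end so that the vertex has unit normal speed, sweeps out area at the rate $\int_0^a(\sinh s/\sinh a)\,\dd s=\tanh\frac a2$.

If the minimizer had fewer than $n$ vertices, we could cut off a corner along an isosceles triangle with legs $\varepsilon$. This lowers the perimeter by an amount of order $\varepsilon$ and the area by $O(\varepsilon^2)$. Moving another vertex by $O(\varepsilon^2)$ restores the area, which contradicts minimality. So there are $n$ vertices, and small perturbations of them preserve convexity. By Lagrange's rule there is one constant $\lambda$ such that
\[
\cot\tfrac\alpha2=\lambda\tanh\tfrac a2=\lambda\tanh\tfrac b2
\]
at every vertex. Hence all sides are equal and all angles are equal.
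\end{proof}

Let $n=8g-4$. All polygons in $\Tc(S)$ have the same area, so $\Freg$ has the least perimeter among them. Its center, a vertex, and the midpoint of an adjacent side form a triangle with angles $\pi/n$, $\pi/4$, $\pi/2$. The side length $\ell$ of $\Freg$ therefore satisfies $\cosh(\ell/2)=\sqrt2\cos(\pi/n)$, that is, $\cosh\ell=1+2\cos\frac{\pi}{4g-2}$. This proves Theorem~\ref{thm flex}(i).

For (ii) we stretch $\Freg$ explicitly. The perpendicular bisectors of sides $1$ and $2g$ are axes of symmetry, and they are orthogonal because $2g-1=n/4$. The reflections in them act on the sides by $i\mapsto2-i$ and $i\mapsto4g-i$. By the definition of $\sigma$, every right-angled $n$-gon with these two symmetries belongs to $\Tc(S)$.

The axes divide $\Freg$ into four congruent right-angled $(2g+2)$-gons. One of them has halves of sides $1$ and $2g$ among its sides, with at least two other sides between them in either direction. So the shortest segment joining these halves ends at interior points of both, perpendicularly. This segment, of length $c$, cuts off a right-angled pentagon with a vertex at the center. Let $a,b$ be the lengths of its sides on the axes, and $p,q$ the lengths of its remaining two sides, named so that
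\[
\sinh a\sinh b=\cosh c,\qquad \sinh p\sinh c=\cosh a,\qquad \sinh q\sinh c=\cosh b .
\]
For this fixed $c$ and every $a>0$ there is a right-angled pentagon whose sides are given by these relations \cite[Section~2.3]{Buser}. Substitute it for the original pentagon in each quarter, leaving the rest of the quarter unchanged. The result is again a right-angled $n$-gon with both symmetries, so it lies in $\Tc(S)$. Its perimeter is $4(p+q)$ plus a constant. This is a continuous function of $a$ that equals $\Per(\Freg)$ at the original value and tends to infinity with $a$. The Intermediate Value Theorem and \eqref{formula} now give Theorem~\ref{thm flex}(ii). \qed

\begin{thebibliography}{99}

\bibitem{AK} A.~Abrams and S.~Katok, \emph{Adler and Flatto revisited: cross-sections for geodesic flow on compact surfaces of constant negative curvature}, Studia Math. \textbf{246} (2019), 167--202.

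\bibitem{AKU} A.~Abrams, S.~Katok, and I.~Ugarcovici, \emph{Flexibility of measure-theoretic entropy of boundary maps associated to Fuchsian groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 389--401; arXiv:1909.07032.

\bibitem{AKUsurvey} A.~Abrams, S.~Katok, and I.~Ugarcovici, \emph{Rigidity and flexibility of entropies of boundary maps associated to Fuchsian groups}, arXiv:2106.13779.

\bibitem{AF} R.~Adler and L.~Flatto, \emph{Geodesic flows, interval maps, and symbolic dynamics}, Bull. Amer. Math. Soc. \textbf{25} (1991), 229--334.

\bibitem{Barbier} E.~Barbier, \emph{Note sur le probl\`eme de l'aiguille et le jeu du joint couvert}, J. Math. Pures Appl. (2) \textbf{5} (1860), 273--286.

\bibitem{Bezdek} K.~Bezdek, \emph{Ein elementarer Beweis f\"ur die isoperimetrische Ungleichung in der euklidischen und hyperbolischen Ebene}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{27} (1984), 107--112.

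\bibitem{Bonahon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem{BS} R.~Bowen and C.~Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES \textbf{50} (1979), 153--170.

\bibitem{Buser} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem{JT} J.~Jaerisch and H.~Takahasi, \emph{Multifractal analysis of homological growth rates for hyperbolic surfaces}, arXiv:2204.08907.

\bibitem{LY} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Ledrappier} F.~Ledrappier, \emph{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 77--93.

\bibitem{Parry} W.~Parry, \emph{On Rohlin's formula for entropy}, Acta Math. Acad. Sci. Hungar. \textbf{15} (1964), 107--113.

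\bibitem{Rokhlin} V.~A.~Rokhlin, \emph{Exact endomorphisms of a Lebesgue space}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 499--530.

\bibitem{Santalo} L.~A.~Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{Series} C.~Series, \emph{Geometrical Markov coding of geodesics on surfaces of constant negative curvature}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 601--625.

\end{thebibliography}

\end{document}
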